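\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ne}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CN}{\mathcal{C}_{\mathcal{N}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Mixed couplings]{Ground states of Schr\"odinger systems with mixed
couplings: a short proof and two corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system
\[
-\Delta u_j+\lambda_ju_j=\mu_ju_j^3+\sum_{i\ne j}\beta_{ij}u_i^2u_j,
\qquad u_j>0\ \text{ in }\R^N,\qquad j=1,\dots,k,
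\]
where $N\le3$ and the couplings may have both signs. Wei and Wu stated a
three-part theorem on the existence, Morse index and nonexistence of its ground
states. We give a short treatment for all $k$, whose main step is to complete a
square. One part of their theorem is proved as stated. The other two are false
as stated: we give counterexamples and prove both under corrected hypotheses.

\medskip
\noindent{\bf Keywords:} Schr\"odinger system; mixed couplings; ground state;
minimax level; Morse index.

\noindent{\bf AMS} Subject Classification: 35B09; 35J47; 35J50.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the system
\begin{equation}\label{sys}
\left\{\begin{aligned}
&-\Delta u_j+\lambda_ju_j=\mu_ju_j^3+\sum_{i\ne j}\beta_{ij}u_i^2u_j
\quad\text{in }\R^N,\\
&u_j>0,\quad u_j\in H^1(\R^N),\quad j=1,\dots,k,
\end{aligned}\right.
\end{equation}
with $N\le3$, $k\ge3$, $\lambda_j,\mu_j>0$ and $\beta_{ij}=\beta_{ji}\ne0$.
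We put $\beta_{jj}=\mu_j$ and $\Theta=(\beta_{ij})$. The system describes
standing waves of multi-species condensates and of coupled optical beams. The
$\lambda_j$ are the frequencies. A pair $i\ne j$ is {\bf attractive} if
$\beta_{ij}>0$ and {\bf repulsive} if $\beta_{ij}<0$.

For two components we refer to \cite{AC,LW,Si}, and for larger, purely
attractive systems to \cite{BHW,COT,LiuW,WZ}. When both signs occur, most
existence results concern bounded domains or radial functions, where
compactness is available \cite{CP,SW,So,ST}. In the whole space the components
may drift apart, and several repulsive systems are known to have no ground
state \cite{LW,ST}. A systematic study of this problem was undertaken by Wei
and Wu \cite{WW}.

Write $\|f\|_\lambda^2=\int(|\nabla f|^2+\lambda f^2)$ and
$\|u\|^2=\sum_j\|u_j\|_{\lambda_j}^2$. The energy and the Nehari set are
\begin{gather*}
\E(u)=\frac12\|u\|^2-\frac14\sum_{i,j}\beta_{ij}\int u_i^2u_j^2,\\
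\Ne=\Big\{u:\ u_j\ne0,\ \|u_j\|_{\lambda_j}^2=\sum_i\beta_{ij}\int u_i^2u_j^2
\ \text{ for all }j\Big\}.
\end{gather*}
A {\bf ground state} is a solution of \eqref{sys} with energy
$\CN=\inf_\Ne\E$. We use the same term for the subsystem formed by a set $S$ of
indices.

The main result of \cite{WW} is its Theorem~3.1. It is proved there in detail
for $k=3$ and sketched for larger $k$. (We refer throughout to the arXiv
version of March 2019, which we have not compared with the journal version.)
It cannot be proved literally, since two of its three parts have
counterexamples. We obtain the following.
\begin{enumerate}
\item The existence part holds if its attraction hypothesis is imposed on all
ways of splitting the weakly coupled components. It also holds under the
original hypothesis if the attraction between blocks is small enough. Without
some such change it fails for $k=4$.
\item The nonexistence part for small couplings holds outside one resonant
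situation. In that situation it can fail for $k=3$.
\item The nonexistence part for repulsive-mixed and purely repulsive couplings
holds as stated.
\end{enumerate}

If the components are multiplied by factors $\sqrt{r_j}$, the energy becomes a
quadratic polynomial in $r$. Completing the square gives inequality \eqref{key}
below. It replaces Ekeland's principle, the implicit function theorem and the
linear systems solved in \cite{WW}. The resulting minimax level is monotone in
the set of components. This replaces both the case analysis of Palais--Smale
sequences and the induction over block decompositions. The tail estimates come
from an inequality $g(x)g(y)\le g(x+y)$, and no result on two-component systems
is needed.

Several ingredients are borrowed. Nehari sets with one constraint per group,
and the use of diagonal dominance, come from Soave and Tavares \cite{So,ST}.
Maximization over scalings is used in \cite{CP,CS}, and levels of subsystems
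are compared in \cite{ST,TYZ}. The splitting argument follows Lions \cite{Li}
and Brezis--Lieb \cite{BL}. The exclusion of zero components is in the spirit
of \cite{COT,LiuW}. Lemma~\ref{tail}$(a)$ is an instance of the small
perturbation principle for Green functions \cite{Pi}. The idea that the slowest
tails decide whether blocks bind is due to Wei and Wu.

\section{Statement of the results when $k=3$}

Up to relabelling, three components have four sign patterns:
\begin{enumerate}
\item[$(a)$] all couplings are positive;
\item[$(b)$] all couplings are negative;
\item[$(c)$] $\beta_{12}>0$ and $\beta_{13},\beta_{23}<0$;
\item[$(d)$] $\beta_{12},\beta_{13}>0$ and $\beta_{23}<0$.
\end{enumerate}

\begin{theorem}\label{three}
Let $k=3$. There are $0<\beta_0<\widehat\beta_0$, depending only on
$N,\lambda_j,\mu_j$, such that the following statements hold.
\begin{enumerate}
\item Assume $(a)$, or assume $(d)$ and $\lambda_1<\min\{\lambda_2,\lambda_3\}$.
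Let $\beta_{13},\beta_{23}<\beta_0$. Then there is a ground state of Morse
index $3$ if $\beta_{12}<\beta_0$, and one of Morse index $2$ if
$\beta_{12}>\widehat\beta_0$.
\item Assume $(a)$. If the couplings exceed $\widehat\beta_0$ and are close to
each other, and the frequencies are close to each other, then there is a ground
state of Morse index $1$.
\item Assume $(b)$ or $(c)$. If $\Theta$ is positive definite, then $\CN$ is
not attained.
\item Let $\beta_{12}=\delta\widehat\beta_{12}$,
$\beta_{13}=\delta^t\widehat\beta_{13}$ and
$\beta_{23}=-\delta^s\widehat\beta_{23}$, where $\widehat\beta_{ij}>0$ and
$0<s<\min\{1,t\}$. If $\lambda_1\ge\min\{\lambda_2,\lambda_3\}$, then $\CN$ is
not attained for small $\delta>0$, except possibly when
$\lambda_1=\min\{\lambda_2,\lambda_3\}<\max\{\lambda_2,\lambda_3\}$.
\item For the couplings in $(4)$, if $\lambda_1=\lambda_3<\lambda_2$ and $t>1$,
then there is a ground state for all small $\delta>0$.
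\end{enumerate}
\end{theorem}

\begin{remark}
Parts $(1)$--$(4)$ make up \cite[Theorem~2.1]{WW}, apart from the exception in
$(4)$. Part $(5)$ shows that the exception cannot be dropped, and it also
contradicts \cite[Theorem~3.1(2)]{WW}. The reason is that two tails of equal
frequency overlap by an unbounded extra factor, which at large distances beats
any fixed ratio of couplings.
\end{remark}

\section{Block decompositions and the results for general $k$}

A {\bf block} is a set of indices in which all pairs are attractive. A {\bf
block decomposition} is a partition of $\{1,\dots,k\}$ into blocks. It is {\bf
optimal} if it has the least possible number $d$ of blocks. Mixed couplings are
{\bf repulsive-mixed} if some block of an optimal decomposition has only
negative couplings with the remaining indices.

Fix a block decomposition $\mathcal P$ with $\gamma$ members, which we call
{\bf groups}. Every $\gamma$ with $d\le\gamma\le k$ is obtained by detaching
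indices from an optimal decomposition. A union of groups is called {\bf
admissible}. Our first condition involves a constant $\beta_0>0$, given in
\eqref{const}, which depends only on $N,k,\lambda_j,\mu_j$.
\begin{enumerate}
\item[$(H_1)$] $\beta_{ij}\le\beta_0$ whenever $i$ and $j$ lie in different
groups.
\item[$(H_2)$] Every group with $n\ge2$ members satisfies
\[
\overline\mu+\frac{n-2}{n-1}\,\overline\beta\ \le\
\Big(1-\frac1{k^2}\Big)\frac{n-1}{n}
\big(\underline\lambda/\overline\lambda\big)^2\,\underline\beta .
\]
\end{enumerate}
Here upper and lower bars denote the maximum and minimum over the group, with
$i\ne j$ for $\beta_{ij}$. For $n=2$, $(H_2)$ only asks that the coupling be
large. For $n\ge3$ it holds if $\underline\beta$ is large and the ratios
$\overline\beta/\underline\beta$ and $\overline\lambda/\underline\lambda$ are
close to $1$, because $n(n-2)/(n-1)^2<1-k^{-2}$.

Let $U,V$ be positive solutions of two disjoint subsystems $S,T$, and put
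\[
F(y)=\sum_{S\times T}\beta_{ij}\int U_i^2(x)V_j^2(x-y)\,dx,\qquad
K(y)=\sum_{S\times T}\int U_i^2(x)V_j^2(x-y)\,dx .
\]
We say that $U$ and $V$ {\bf attract} if $\limsup_{|y|\to\infty}F(y)/K(y)>0$.
For a block decomposition $\B$ with admissible blocks, consider the following
condition.
\begin{enumerate}
\item[$(A_\B)$] Whenever $\{1,\dots,k\}$ is partitioned into two or more unions
of blocks of $\B$, each having a ground state, two members of the partition
have ground states that attract.
\end{enumerate}
To test it, let $\lambda_*$ be the least frequency in $S\cup T$. A pair in
$S\times T$ is {\bf slowest} if no other pair in $S\times T$ contains more
indices of frequency $\lambda_*$.

Finally, consider mixed couplings $\beta_{ij}=\delta^{t_{ij}}\widehat\beta_{ij}$
with all $t_{ij}>0$. Let $t_+$ be the least exponent of an attractive pair, and
$t_-$ the largest exponent of a repulsive pair. Let $w_j$ be the positive
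radial solution of $-\Delta w+\lambda_jw=\mu_jw^3$ in $H^1$. A block
decomposition $\B$ is {\bf leading} if it maximizes
\[
\Gamma(\B)=\sum\widehat\beta_{ij}\int w_i^2w_j^2,
\]
where the sum is over the pairs $i<j$ that lie in a common block and have
$t_{ij}=t_+$. It is {\bf disconnected} if its blocks can be divided into two
nonempty families so that, for $B$ and $B'$ in different families, some slowest
pair of $B\times B'$ is repulsive.

\begin{theorem}\label{main}
Let $N\le3$ and $k\ge3$.
\begin{enumerate}
\item Assume $(H_1)$ and $(H_2)$. Then \eqref{sys} has a ground state of Morse
index $\gamma$ in each of the following cases:
\begin{enumerate}
\item[$(i)$] $(A_{\mathcal P})$ holds;
\item[$(ii)$] $(A_\B)$ holds for some $\B$, and all couplings between different
blocks of $\B$ are at most $\beta_1$. Here $\beta_1>0$ depends only on
$N,k,\lambda_j,\mu_j$ and the couplings inside the blocks.
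\end{enumerate}
Condition $(A_\B)$ holds if all slowest pairs of $S\times S^c$ are attractive
for every nonempty proper union $S$ of blocks. In particular it holds for
purely attractive couplings.
\item Let $\beta_{ij}=\delta^{t_{ij}}\widehat\beta_{ij}$ as above, with
$t_-<t_+$. If every leading block decomposition is disconnected, then $\CN$ is
not attained for small $\delta>0$.
\item Let $\Theta$ be positive definite, and let all pairs of $S\times S^c$ be
repulsive for some nonempty proper set $S$. Then $\CN$ is not attained. This
covers the repulsive-mixed and purely repulsive cases.
\end{enumerate}
\end{theorem}

\begin{remark}
We compare parts $(1)$ and $(2)$ with \cite[Theorem~3.1]{WW}.

$(a)$ The groups in \cite{WW} are the sets of strongly coupled indices, and
$(H_1)$, $(H_2)$ cover the size conditions imposed there. We read $\gamma$ as
the number of groups. We read the closeness of frequencies as applying to every
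group with at least three members, as in the case $k=3$.

$(b)$ The interaction force of \cite{WW} is an asymptotic expression for $F$
with unspecified positive constants. We read its positivity as attraction in
the above sense. The hypothesis in \cite{WW} is that repeated merging of blocks
with positive force, starting from an optimal decomposition $\B$, always ends
in a single block. Forces are added when blocks merge.

For additive forces this says exactly that every partition into two or more
unions of blocks has two members with positive force. Indeed, this property
keeps the merging going. If a partition violates it, merge inside its members
as long as possible. The sum of all remaining forces is then nonpositive, and
each further merger lowers it, so a single block is never reached. Thus the
hypothesis of \cite{WW} corresponds to $(A_\B)$ for optimal $\B$. If
$\mathcal P$ is optimal, $(1)(i)$ is the statement of \cite{WW}. For $\gamma>d$
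that statement fails by Example~\ref{four}, and $(i)$ and $(ii)$ are two
repairs.

$(c)$ The second part of \cite[Theorem~3.1]{WW} concerns small couplings with
$t_-<t_+$. It assumes that the pairs inside the blocks of an optimal
decomposition $\B$ are exactly the attractive pairs of exponent $t_+$. A
leading decomposition is then coarser than $\B$, and so equals $\B$. It also
assumes $\min\{\lambda_p,\lambda_q\}\le\min\{\lambda_i,\lambda_j\}$ for all
repulsive $(p,q)$ and attractive $(i,j)$.

By optimality, any two blocks $B,B'$ are joined by a repulsive pair. Hence some
repulsive pair of $B\times B'$ contains an index of frequency $\lambda_*$. So a
repulsive slowest pair exists unless there is a {\bf resonance}: $B\times B'$
has pairs with $\lambda_i=\lambda_j=\lambda_*$, and all of them are attractive.
Part $(2)$ therefore gives the claim of \cite{WW} whenever the resonances do
not connect all the blocks.
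\end{remark}

\begin{example}\label{four}
Let $k=4$, $\lambda_2=\lambda_3<\lambda_1=\lambda_4$ and
\[
\beta_{23}=\delta^2,\qquad\beta_{12}=\beta_{34}=\delta^3,\qquad
\beta_{13}=\beta_{14}=\beta_{24}=-\delta .
\]
The only optimal decomposition is $\{1,2\},\{3,4\}$. The only slowest pair
between these blocks is $(2,3)$, so their force is positive whatever the
constants are. Hence \cite[Theorem~3.1(1)]{WW}, with $\gamma=4$, asserts that a
ground state exists for small $\delta$.

However, the only leading decomposition is $\{1\},\{2,3\},\{4\}$. The repulsive
slowest pairs $(1,3)$ and $(1,4)$ disconnect $\{1\}$ from the other blocks. By
Theorem~\ref{main}$(2)$, there is no ground state for small $\delta$.
\end{example}

\noindent{\bf Notation.} We write $a\lesssim b$ for $a\le Cb$, and $a\sim b$
for $a\lesssim b\lesssim a$. The norm of $L^p(\R^N)$ is $|\cdot|_p$.

\section{The $k$-coupled system}

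\subsection{Preliminaries}

Critical points of $\E$ lie in $H^2$. They are therefore classical solutions
tending to zero at infinity, and a nonnegative component is either zero or
positive. We use three further classical facts.
\begin{enumerate}
\item[(F1)] A bounded sequence in $H^1$ that does not tend to zero in $L^4$
has, after translations, a subsequence with nonzero weak limit \cite{Li}.
\item[(F2)] Let $c_j=\inf_{f\ne0}\|f\|_{\lambda_j}^4/(4\mu_j|f|_4^4)$. The
function $w_j$ is unique and radially decreasing, and
$\|w_j\|_{\lambda_j}^2=4c_j$. If $f_n\ge0$ and both $\|f_n\|_{\lambda_j}^2$ and
$\mu_j|f_n|_4^4$ tend to $4c_j$, then after translations a subsequence tends to
$w_j$ in $H^1$ \cite{Kw,Li}.
\item[(F3)] $\int w_i^2(x)w_j^2(x-y)\,dx\le\int w_i^2w_j^2$ for all $y$, by the
rearrangement inequality \cite[Theorem~3.4]{LL}.
\end{enumerate}

Put $g_\lambda(x)=(1+|x|)^{(1-N)/2}e^{-\sqrt\lambda|x|}$ and
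$\omega_{ij}(y)=\int g_{\lambda_i}^2(x)g_{\lambda_j}^2(x-y)\,dx$. The following
lemma is proved in the appendix.

\begin{lemma}\label{tail}
$(a)$ There are $\eta,C>0$, depending only on $N$ and $\lambda$, with the
following property. Let $u\in H^1$ be positive and continuous, and let
$-\Delta u+\lambda u=Wu$ for $|x|>R\ge1$. If the $L^1$ and $L^\infty$ norms of
$W$ on $\{|x|>R\}$ are at most $\eta$, then
\[
C^{-1}\min_{|x|=R}\frac u{g_\lambda}\le\frac u{g_\lambda}
\le C\max_{|x|=R}\frac u{g_\lambda}\qquad\text{on }\{|x|\ge R\}.
\]
$(b)$ Let $(p,q)$ be a slowest pair of $S\times T$, and let
$(i,j)\in S\times T$. Then $\omega_{ij}\sim\omega_{pq}$ on $\R^N$ if $(i,j)$ is
slowest, and $\omega_{ij}/\omega_{pq}\to0$ at infinity otherwise.
\end{lemma}

By $(a)$ with $W=\sum_i\beta_{ij}u_i^2$ and $R$ large, every positive solution
satisfies $u_j\sim g_{\lambda_j}$. Hence $(b)$ gives:
\begin{equation}\label{slow}
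\text{if all slowest pairs of $S\times T$ are attractive, then $U$ and $V$
attract.}
\end{equation}

We now set up the minimax problem. Let $v_S$ be $v$ with the components outside
$S$ replaced by zero. For groups $I,J$ put
\[
a_I(v)=\|v_I\|^2,\qquad
M_{IJ}(v)=\sum_{I\times J}\beta_{ij}\int v_i^2v_j^2,\qquad
G_I(v)=a_I-\sum_JM_{IJ}.
\]
Thus $G_I(v)=\E'(v)v_I$. For admissible $S$ let
\[
X_S=\{v=v_S:\ v_I\ne0\text{ for all groups }I\subset S\},\qquad
\M_S=\{v\in X_S:\ G(v)=0\}.
\]
On $\M_S$ we have $\E=\frac14\|\cdot\|^2$. When $v\in X_S$, vectors and
matrices are indexed by the groups in $S$. For a vector $r\ge0$ write
$r\star v=\sum_I\sqrt{r_I}\,v_I$ and $h=r-\one$. Then
\begin{equation}\label{quad}
\E(r\star v)=\tfrac12a\cdot r-\tfrac14r\cdot Mr
=\E(v)+\tfrac12G\cdot h-\tfrac14h\cdot Mh .
\end{equation}
Define
\[
\Phi(v)=\sup_{r\ge0}\E(r\star v),\qquad c(S)=\inf_{X_S}\Phi,\qquad
c(\emptyset)=0,\qquad c=c(\{1,\dots,k\}).
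\]
Maximizing along rays shows that $\Phi(v)<\infty$ exactly when $r\cdot Mr>0$
for all nonzero $r\ge0$. In that case
\[
\Phi(v)=\max_{r\ge0,\ |r|=1}\frac{(a\cdot r)^2}{4\,r\cdot Mr}.
\]
So a finite $\Phi(v)$ is attained and depends continuously on $(a,M)$, and a
maximizer of \eqref{quad} satisfies $\|r\star v\|^2=4\Phi(v)$. For a group $I$
we get $c(I)=\inf a_I^2/(4M_{II})$, whence $0<c(I)\le c_j$ for $j\in I$.

If $v\in X_S$ and $M(v)$ is positive definite, completing the square in
\eqref{quad} gives
\begin{equation}\label{key}
c(S)\le\Phi(v)\le\E(v)+\tfrac14\,G(v)\cdot M(v)^{-1}G(v).
\end{equation}

\begin{lemma}\label{basic}
$(a)$ The level $c(S)$ is nondecreasing in $S$, and $c(S\cup T)\le c(S)+c(T)$
for disjoint $S,T$.

$(b)$ Let $u_n\in\M_S$, $\E(u_n)\to c(S)$ and $M(u_n)\ge\theta\,\mathrm{Id}$
with a fixed $\theta>0$. Then $\E'(u_n)\to0$.
\end{lemma}

\begin{proof}
$(a)$ Monotonicity follows from $\Phi(v_S)\le\Phi(v)$. Let $v\in X_S$ and
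$z\in X_T$ have finite $\Phi$. As $|y|\to\infty$, the mixed entries of
$M(v+z(\cdot-y))$ tend to zero, so $\Phi(v+z(\cdot-y))\to\Phi(v)+\Phi(z)$.

$(b)$ The sequence is bounded. For $\varphi=\varphi_S$ with $\|\varphi\|\le1$
and small $\tau>0$, we have $M(u_n+\tau\varphi)\ge\frac\theta2\mathrm{Id}$ and
$G(u_n+\tau\varphi)=O(\tau)$. By \eqref{key},
\[
c(S)\le\E(u_n)+\tau\E'(u_n)\varphi+C\tau^2,
\]
uniformly in $n$ and $\varphi$. Derivatives in the components outside $S$
vanish. Hence $\limsup\|\E'(u_n)\|\le C\tau$ for all small $\tau$.
\end{proof}

\subsection{Ground states of Morse index $\gamma$}

Choose $\kappa$ such that
$\int f_1^2f_2^2\le\kappa\|f_1\|_{\lambda_i}^2\|f_2\|_{\lambda_j}^2$ for all
$i,j$, and set
\begin{equation}\label{const}
\Lambda=4+4\sum_jc_j,\qquad\eps=\frac1{3k^2},\qquad
\beta_0=\frac{\eps}{\kappa\Lambda}.
\end{equation}
By subadditivity, $4c(S)\le\Lambda-4$. In this subsection we assume $(H_1)$ and
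$(H_2)$.

Let $v\in X_S$ and $\|v\|^2\le\Lambda$. By $(H_1)$,
$\sum_{J\ne I}M_{IJ}^+\le\eps a_I$. Therefore, for all $h$,
\begin{equation}\label{dom}
\begin{aligned}
h\cdot Mh&=\sum_I(a_I-G_I)h_I^2-\frac12\sum_{I\ne J}M_{IJ}(h_I-h_J)^2\\
&\ge\sum_I\big((1-2\eps)a_I-G_I\big)h_I^2 .
\end{aligned}
\end{equation}
If moreover $v\in\M_S$, then
\begin{equation}\label{low}
(1-\eps)a_I\le M_{II}\le\frac{a_I^2}{4c(I)} .
\end{equation}
For such $v$, the numbers $a_I$ are thus bounded away from zero, $M$ is
uniformly positive definite, and $\Phi(v)=\E(v)$.

\begin{lemma}\label{nehari}
$c(S)=\inf_{\M_S}\E$.
\end{lemma}

\begin{proof}
For $v\in\M_S$, either $\|v\|^2\le\Lambda$ and $\E(v)=\Phi(v)\ge c(S)$, or
$\E(v)>\Lambda/4>c(S)$. Conversely, let $v\in X_S$ with $\Phi(v)<\Lambda/4$,
and let $r$ maximize \eqref{quad}. Then $\|r\star v\|^2<\Lambda$. If $r_I=0$,
then by $(H_1)$ the derivative in $r_I$ is at least
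$\frac12(1-\eps)a_I(v)>0$, which is impossible. So $r$ is an interior maximum.
Hence $r\star v\in\M_S$, and its energy is $\Phi(v)$.
\end{proof}

We call $u\in\M_S$ with $\E(u)=c(S)$ a {\bf minimizer} for $S$.

\begin{lemma}\label{minimizer}
If $u$ is a minimizer for $S$, then $(|u_j|)_{j\in S}$ is a ground state of the
subsystem $S$. Its Morse index is the number of groups in $S$.
\end{lemma}

\begin{proof}
Taking absolute values changes neither $a$ nor $M$, so let $u\ge0$. By
Lemma~\ref{basic}$(b)$, $u$ is a critical point.

We show that no component vanishes. Let $I\subset S$ be a group with $n\ge2$
members. Use \eqref{quad} and \eqref{dom} with $h_I=-1$ to get
\[
c(S)-c(I)\le c(S\setminus I)\le\sup_{r\ge0,\ r_I=0}\E(r\star u)
\le c(S)-\tfrac14(1-2\eps)a_I .
\]
Together with \eqref{low}, this gives
\begin{equation}\label{near}
\frac{a_I^2}{M_{II}}\le\frac{4c(I)}{(1-\eps)(1-2\eps)}<\frac{4c(I)}{1-k^{-2}}.
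\end{equation}
Let $\sigma=\inf\|f\|_{\underline\lambda}^2/|f|_4^2$. Testing $c(I)$ with
$(f,\dots,f)$ yields
\[
4c(I)\le\frac n{n-1}\big(\overline\lambda/\underline\lambda\big)^2
\frac{\sigma^2}{\underline\beta}.
\]
Put $x_j=|u_j|_4^2$ and $X=\sum_{j\in I}x_j$, so that $a_I\ge\sigma X$. If some
$x_j$ with $j\in I$ is zero, then
$\sum_{i\ne j}x_ix_j\le\frac{n-2}{n-1}X^2$. H\"older's inequality then gives
\[
\frac{a_I^2}{M_{II}}\ge
\frac{\sigma^2}{\overline\mu+\frac{n-2}{n-1}\overline\beta}.
\]
By $(H_2)$, the last two displays contradict \eqref{near}. So $u$ is a positive
solution. It is a ground state because the Nehari set of the subsystem is
contained in $\M_S$.

By \eqref{quad}, the Hessian of $\E$ at $u$ takes the value $-2h\cdot Mh$ on
$\sum_Ih_Iu_I$. It is thus negative definite on the span of the $u_I$. If
$G'(u)\varphi=0$, then $G(u+\tau\varphi)=O(\tau^2)$, and \eqref{key} gives
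$\E(u)\le\E(u+\tau\varphi)+O(\tau^4)$. So the Hessian is nonnegative on
$\ker G'(u)$, whose codimension is at most the number of groups.
\end{proof}

In particular, if $S$ has a minimizer, all its ground states are minimizers.

\begin{lemma}\label{bind}
Let $U,V$ be positive minimizers for disjoint sets $S,T$. If they attract, then
$c(S\cup T)<c(S)+c(T)$.
\end{lemma}

\begin{proof}
Put $v=U+V(\cdot-y)$. Then $\E(v)=c(S)+c(T)-\frac12F(y)$ and
$|G(v)|\lesssim K(y)$. As $|y|\to\infty$, $K(y)\to0$ and $M(v)$ tends to a
positive definite matrix. By \eqref{key},
\[
c(S\cup T)\le c(S)+c(T)-\tfrac12F(y)+CK(y)^2 .
\]
Now let $|y|\to\infty$ along a sequence on which $F/K$ has a positive lower
bound.
\end{proof}

\begin{proposition}\label{split}
Every nonempty admissible set $S$ has a partition into admissible sets
$S_1,\dots,S_m$ such that each $S_l$ has a minimizer and $c(S)=\sum_lc(S_l)$.
Ground states of different members do not attract.
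\end{proposition}

\begin{proof}
Let $u_n\in\M_S$ and $\E(u_n)\to c(S)$. By \eqref{dom}, \eqref{low} and
Lemma~\ref{basic}$(b)$, $\E'(u_n)\to0$. By \eqref{low} and (F1), we may assume
that $u_n\rightharpoonup U\ne0$. Then $\E'(U)=0$, so $U\in\M_{S_1}$, where
$S_1$ is the union of the groups with $U_I\ne0$.

The remainder $z_n=u_n-U$ tends to zero weakly in $H^1$ and strongly in
$L^4_{\rm loc}$. Expanding the products, we find
\[
a(u_n)=a(U)+a(z_n)+o(1),\qquad M(u_n)=M(U)+M(z_n)+o(1).
\]
Hence $G(z_n)\to0$, $\E(z_n)\to c(S)-\E(U)$, and $\|z_n\|^2\le\Lambda$ for
large $n$.

Pass to a subsequence on which each $a_I(z_n)$ converges, and let $T$ be the
union of the groups with positive limit. Then $T\supset S\setminus S_1$ by
\eqref{low}, and $z_n-(z_n)_T\to0$. By \eqref{dom}, $M((z_n)_T)$ is uniformly
positive definite for large $n$. So \eqref{key} gives $c(T)\le c(S)-\E(U)$,
which also holds if $T$ is empty. Therefore
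\[
c(S)\ge\E(U)+c(T)\ge c(S_1)+c(S\setminus S_1)\ge c(S).
\]
Equality holds throughout, so $U$ is a minimizer for $S_1$. Repeat the argument
with $S\setminus S_1$. The last assertion follows from Lemma~\ref{bind} and
subadditivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}$(1)$]
Apply Proposition~\ref{split} to $\{1,\dots,k\}$. By Lemma~\ref{minimizer}, it
suffices to show that $m=1$. In case $(i)$ this is immediate. For the same
reason, every admissible subset of a block has a minimizer.

In case $(ii)$ it suffices to show that each $S_l$ is a union of blocks of
$\B$. Let $b\ge0$ be an upper bound for the couplings between different blocks,
and let $U$ be a minimizer for a set $S$. Choose $r$ so that it maximizes
$\E(r\star U_{S\cap B})$ for every $B\in\B$. Then
$\|r\star U\|^2=4\sum_B\Phi(U_{S\cap B})\le k\Lambda$, and so
\begin{equation}\label{cut}
c(S)\ge\E(r\star U)\ge\sum_Bc(S\cap B)-\kappa k^2\Lambda^2b .
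\end{equation}
Sum over $S=S_1,\dots,S_m$ and use $c\le\sum_Bc(B)$. This gives
\[
\sum_B\Big[\sum_lc(S_l\cap B)-c(B)\Big]\le\kappa k^3\Lambda^2b .
\]
Each bracket is nonnegative. If $B$ meets two of the $S_l$, its bracket is
positive by Lemma~\ref{bind}, since all couplings in $B$ are positive. The
brackets take finitely many values, determined by the data inside the blocks.
So no block is cut when $b$ is small enough.

Finally, assume the condition on slowest pairs, and consider a partition
$S_1,\dots,S_m$ into $m\ge2$ unions of blocks. Some slowest pair of
$S_1\times S_1^c$ lies in a set $S_1\times S_l$. All slowest pairs of
$S_1\times S_l$ are then slowest in $S_1\times S_1^c$, hence attractive. So
$(A_\B)$ follows from \eqref{slow}.
\end{proof}

\subsection{Nonexistence of ground states}

From now on the groups are single indices, so that
$\M_{\{1,\dots,k\}}=\Ne$.

\begin{lemma}\label{sep}
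Let $u\in\Ne$ with $\E(u)=c$ and $M(u)$ positive definite. Let $S$ be a
nonempty proper set, and let $r=\one+h$ maximize both $\E(r\star u_S)$ and
$\E(r\star u_{S^c})$. Then
\[
D:=\sum_{S\times S^c}r_ir_j\beta_{ij}\int u_i^2u_j^2\ \ge\
\tfrac12\,h\cdot M(u)h .
\]
\end{lemma}

\begin{proof}
By subadditivity and \eqref{quad},
\[
c\le\Phi(u_S)+\Phi(u_{S^c})=\E(r\star u)+\tfrac12D
=c-\tfrac14h\cdot M(u)h+\tfrac12D .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}$(3)$]
Since $\Theta$ is positive definite, so is $M(v)$ for every $v$ with nonzero
components. Hence $c\le\CN$ by \eqref{key}.

To prove the reverse inequality, take such a $v$ and $\eta>0$. Let $r>0$
maximize $\E(r\star v)+\eta\sum_j\log r_j$. Then $z=r\star v$ satisfies
$G_j(z)=-2\eta$ for all $j$. Choose $\phi\in C_c^\infty$ with
$|\nabla\phi|_2^2=2\eta$, and put $\phi_n(x)=n^{N/2-1}\phi(nx)$. Then
$|\nabla\phi_n|_2^2=2\eta$, and $\phi_n\to0$ in $L^2\cap L^4$. For
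$z^n=(z_j+\phi_n)_j$ we get
\[
G(z^n)\to0,\qquad M(z^n)\to M(z),\qquad\E(z^n)\to\E(z)+k\eta .
\]
So $r^n=\one+M(z^n)^{-1}G(z^n)\to\one$, and $r^n\star z^n\in\Ne$ for large $n$.
This gives $\CN\le\Phi(v)+k\eta$. Hence $\CN=c$.

Suppose that $u\in\Ne$ attains $\CN$. We may take $u\ge0$. By
Lemma~\ref{basic}$(b)$, $u$ is a solution, and hence positive. In
Lemma~\ref{sep} we have $D\le0$, which forces $h=0$ and $D=0$. But $r=\one$
gives $D<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}$(2)$]
For small $\delta$, $(H_1)$ holds and $(H_2)$ is void, so $c=\CN$ by
Lemma~\ref{nehari}. Suppose that this level is attained along a sequence
$\delta\to0$. By Lemma~\ref{minimizer}, there are ground states $u=u^\delta$.
We pass to subsequences freely.

\emph{Step 1: profiles.} We have $\sum_ja_j(u)=4c\le4\sum_jc_j$. By
\eqref{low}, each $a_j$ is bounded away from zero. Also
\[
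a_j=\mu_j|u_j|_4^4+o(1)\le\frac{a_j^2}{4c_j}+o(1).
\]
Hence $a_j$ and $\mu_j|u_j|_4^4$ tend to $4c_j$. By (F2),
$u_j(\cdot+y_j)\to w_j$ in $H^1$ for suitable points $y_j=y_j^\delta$. Since
$H^1\subset L^6$, the equation gives convergence in $H^2$, and hence in
$L^\infty$.

The potential $\sum_i\beta_{ij}u_i^2(\cdot+y_j)$ therefore tends to
$\mu_jw_j^2$ in $L^1\cap L^\infty$. So Lemma~\ref{tail}$(a)$ applies with a
fixed $R$, and
\begin{equation}\label{unif}
u_j\sim g_{\lambda_j}(\cdot-y_j)\quad\text{on $\R^N$, uniformly in }\delta .
\end{equation}

\emph{Step 2: positions.} We may assume that each $y_i-y_j$ converges or tends
to infinity. Let $\B$ be the partition in which $i$ and $j$ belong to the same
class when $y_i-y_j$ converges. We claim that $\B$ is a leading block
decomposition.

Let $\B'$ be a leading one. For each $B\in\B'$, apply \eqref{key} to
$(w_j)_{j\in B}$, for which $G=O(\delta^{t_+})$. By subadditivity,
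\begin{equation}\label{upper}
c\le\sum_jc_j-\tfrac12\delta^{t_+}\big(\Gamma(\B')+o(1)\big).
\end{equation}
On the other hand, put $\rho_j=a_j/(\mu_j|u_j|_4^4)$, so that $\rho_j\to1$.
Then
\[
c\ge\E(\rho\star u)\ge\sum_jc_j
-\frac12\sum_{i<j}\rho_i\rho_j\beta_{ij}\int u_i^2u_j^2 .
\]
Consequently
\[
\sum_{i<j}\rho_i\rho_j\,\delta^{t_{ij}-t_+}\widehat\beta_{ij}\int u_i^2u_j^2
\ge\Gamma(\B')-o(1).
\]
If $i$ and $j$ lie in different classes, the integral tends to zero. Otherwise
it has a positive limit, which is at most $\int w_i^2w_j^2$ by (F3). Since
$t_-<t_+$, a repulsive pair inside a class would send the left side to
$-\infty$. So the classes are blocks, and $\Gamma(\B)\ge\Gamma(\B')$. This
proves the claim.

\emph{Step 3: separation.} By hypothesis, $\B$ is disconnected. Let $S$ be the
union of the blocks in one of the two families, and take $r$ as in
Lemma~\ref{sep}. By Step~1, $G(u_S)$ and $G(u_{S^c})$ tend to zero and
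$M(u)\to\mathrm{diag}(4c_j)$. Hence $r\to\one$.

Let $B\subset S$ and $B'\subset S^c$ be blocks, and let $(p,q)$ be a repulsive
slowest pair of $B\times B'$. The points $y_j$ of one block stay at bounded
distance from each other. So \eqref{unif} and Lemma~\ref{tail}$(b)$ give, for
all $(i,j)\in B\times B'$,
\[
\int u_i^2u_j^2\sim\omega_{ij}(y_q-y_p)\lesssim\omega_{pq}(y_q-y_p)
\sim\int u_p^2u_q^2 .
\]
The contribution of $B\times B'$ to $D$ is therefore at most
$(C\delta^{t_+}-C^{-1}\delta^{t_-})\int u_p^2u_q^2$. This is negative for small
$\delta$. Thus $D<0$, contrary to Lemma~\ref{sep}.
\end{proof}

\section{The three-coupled system}

\begin{proof}[Proof of Theorem~\ref{three}]
For $(1)$ and $(2)$, apply Theorem~\ref{main}$(1)(i)$ with single indices, with
the groups $\{1,2\},\{3\}$, and with one group. In case $(d)$ every slowest
pair of $S\times S^c$ contains the index $1$, and so is attractive. Part $(3)$
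is Theorem~\ref{main}$(3)$.

In $(4)$ we have $t_-=s<\min\{1,t\}=t_+$. A leading decomposition is either
$\{1,2\},\{3\}$ or $\{1,3\},\{2\}$. For the first, the repulsive pair $(2,3)$
is slowest unless $\lambda_1=\lambda_3<\lambda_2$. For the second, it is
slowest unless $\lambda_1=\lambda_2<\lambda_3$. So
Theorem~\ref{main}$(2)$ applies.

For $(5)$, take single indices as groups and consider the partition given by
Proposition~\ref{split}. The set $\{1\}$ is not a member, because
$\beta_{12},\beta_{13}>0$ and its ground state would attract that of any other
member. The partition $\{1,2\},\{3\}$ is excluded by \eqref{slow}, since its
only slowest pair $(1,3)$ is attractive. For the partition $\{1,3\},\{2\}$,
inequality \eqref{cut} with single indices as blocks would give
\[
c=c(\{1,3\})+c_2\ge c_1+c_2+c_3-C\delta^t .
\]
But \eqref{upper}, whose proof does not use a minimizer, gives
$c\le c_1+c_2+c_3-C^{-1}\delta$. Since $t>1$, these bounds are incompatible for
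small $\delta$. Hence $m=1$, and Lemma~\ref{minimizer} gives a ground state.
\end{proof}

\section{Appendix: proof of Lemma~\ref{tail}}

Write $g=g_\lambda$. By the triangle inequality, $g(x)g(y)\le g(x+y)$. Since
$g$ is even, it follows that
\begin{equation}\label{super}
g(x)g(y)\le g(x+y)\le g(y)/g(x).
\end{equation}

$(a)$ Let $Y$ be the fundamental solution of $-\Delta+\lambda$. It is positive
and integrable, and $Y\sim g$ for $|x|\ge1$ \cite[Theorem~6.23]{LL}. Hence
$Y/g\in L^1+L^\infty$, and $\psi_0=Y*\chi_{\{|x|<1\}}\sim g$. Set $W=0$ for
$|x|\le R$. If $|f|\le g$, then \eqref{super} gives
\[
|Y*(Wf)|(x)\le g(x)\int\frac{Y(x-z)}{g(x-z)}\,|W(z)|\,dz\le C\eta\,g(x).
\]
For small $\eta$, the Neumann series therefore gives a solution of
$\psi=\psi_0+Y*(W\psi)$ with $|\psi-\psi_0|\le\psi_0/2$. So $\psi\sim g$, and
$\psi\in H^2$ solves the same equation as $u$ for $|x|>R$. If also
$\eta<\lambda$, the maximum principle places $u$ between
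$\psi\min_{|x|=R}(u/\psi)$ and $\psi\max_{|x|=R}(u/\psi)$ on $\{|x|\ge R\}$.

$(b)$ Take $\lambda=\lambda_*$. We distinguish pairs by the number of their
indices of frequency $\lambda_*$.

\emph{One index.} If $\lambda_i=\lambda_*<\lambda_j$, then
$\omega_{ij}(y)=\int g^2(x+y)g_{\lambda_j}^2(x)\,dx$. By \eqref{super},
$\omega_{ij}\sim g^2$, because $g_{\lambda_j}/g\in L^2$.

\emph{No index.} Choose $\lambda_*<\lambda'<\min\{\lambda_i,\lambda_j\}$. Since
$g_{\lambda_i}\le g_{\lambda'}$, the previous argument gives
$\omega_{ij}\lesssim g_{\lambda'}^2=o(g^2)$.

\emph{Two indices.} All such pairs have the same radial function
$\omega_{ij}$. As $R\to\infty$, $g(x-Re_1)/g(Re_1)\to e^{\sqrt\lambda x_1}$. By
Fatou's lemma,
\[
\liminf_{|y|\to\infty}\frac{\omega_{ij}(y)}{g^2(y)}
\ge\int(1+|x|)^{1-N}e^{-2\sqrt\lambda(|x|-x_1)}\,dx
\gtrsim\int_1^\infty x_1^{(1-N)/2}\,dx_1=\infty .
\]
Here we restricted the integral to $\{x=(x_1,x'):x_1>1,\ |x'|^2<x_1\}$, where
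$|x|-x_1\le\frac12$, and used $N\le3$.

Since all $\omega_{ij}$ are positive and continuous, these three cases prove
$(b)$. \qed

\end{document}
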